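\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Cutoff and cutoff profiles on free unitary quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We prove that a central random walk with bounded steps on the free unitary quantum group $U_N^+$ either stays at distance one from the Haar state or exhibits a cutoff. We then compute the whole cutoff profile of the Brownian motions on $U_N^+$, including the part of the window where they are not absolutely continuous. The characters of $U_N^+$ do not commute, and we separate the singular part of the process by computing the density of the Haar state with respect to it. The same method gives a universal profile for free products.

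\begin{center}
\textbf{Résumé}
\end{center}

Nous montrons qu'une marche aléatoire centrale à pas bornés sur le groupe quantique unitaire libre $U_N^+$ reste à distance un de l'état de Haar ou bien présente une coupure. Nous calculons ensuite le profil de coupure complet des mouvements browniens sur $U_N^+$, y compris là où ils ne sont pas absolument continus. Les caractères de $U_N^+$ ne commutent pas, et nous isolons la partie singulière du processus en calculant la densité de l'état de Haar par rapport à celui-ci. La même méthode donne un profil universel pour les produits libres.

\section{Introduction}

Consider a sequence of compact groups, each carrying a random walk, and write $\dd_N(t)$ for the total variation distance between the $N$-th walk at time $t$ and the Haar measure. There is a \emph{cutoff} at time $t_N$ when, for each $\epsilon>0$,
\begin{equation*}
\dd_N((1-\epsilon)t_N)\longrightarrow 1 \quad\text{and}\quad \dd_N((1+\epsilon)t_N)\longrightarrow 0.
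\end{equation*}
If moreover $\dd_N(t_N+cw_N)$ converges for all $c\in\R$ to a function of $c$ going from $1$ to $0$, with $w_N=o(t_N)$, that function is called the \emph{cutoff profile}.

Since the work of P. Diaconis and M. Shahshahani on random transpositions \cite{DS}, a guiding problem has been to show that cutoff is the rule for walks which are invariant under conjugation. On symmetric groups this is now known for a wide range of conjugacy classes \cite{OTT}, together with the profile \cite{Tey20, Tey26}. On classical compact Lie groups, it was proven for Brownian motion in \cite{Mel}, for random rotations in \cite{HJ} and for many more conjugacy classes in \cite{Lie}.

A. Freslon brought this problem to compact quantum groups in \cite{Fre19}. With L. Teyssier and S. Wang, he then found in \cite{FTW} the profile of Brownian motion on the free orthogonal quantum group $O_N^+$, which can be written as
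\begin{equation}\label{eq:ftw}
f(c)=\int_{-2}^{2}\left(1-\frac{1}{1-e^{-c}s+e^{-2c}}\right)_+\dd\nu(s),
\end{equation}
where $\nu$ is the semi-circle distribution. For $c<0$ the process is not absolutely continuous and its Fourier series diverges. Their idea, which builds on a computation of P. Biane \cite{Bia}, is that the Fourier coefficients are almost geometric, so that the divergence is caused by a single atom which can be subtracted. This takes place on an interval, because the characters of $O_N^+$ commute.

The present article deals with the free unitary quantum group $U_N^+$, which contains every compact matrix quantum group of Kac type of size $N$. Its characters generate a free algebra, so that there is no interval and no atom to subtract. Walks coming from classical reflections were studied there by $L^2$ methods in \cite{Fre18}. The work closest to ours is that of J. Delhaye \cite{Del24}, who constructed Brownian motions on $U_N^+$, proved their cutoff and studied their profile in the absolutely continuous regime. To our knowledge, only a lower bound was available in the rest of the window, and there was no cutoff theorem for general central states. Delhaye has since treated Brownian motion on quantum reflection groups in \cite{Del26}.

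We answer both questions. Let $\chi$ be the character of the fundamental representation. We say that central states $\varphi_N$ have \emph{bounded steps} if $\chi/N$ has a uniformly bounded inverse in their GNS representations. Set
\begin{equation*}
\delta_N=1-N^{-2}\max\big(\varphi_N(\chi^*\chi),\varphi_N(\chi\chi^*)\big).
\end{equation*}
If $\delta_N=0$, the walk stays at distance $1$ from the Haar state $h$. Theorem \ref{thm:cutoff} states that \emph{every other central walk with bounded steps has a cutoff}. It occurs at a time of order $\ln(N)/\delta_N$, with a window of order at most $\sqrt{\ln(N)}/\delta_N$. The states need not be tracial, nor come from classical matrices.

As for the profile, we prove in Theorem \ref{thm:brownian} that for Brownian motion and all $c\in\R$,
\begin{equation*}
\dd_N\big(N\ln(\sqrt2N)+cN\big)\longrightarrow h\left[\left(1-\int\Big(1+e^{-2c}-e^{-c}\,\frac{\overline\zeta\chi+\zeta\chi^*}{\sqrt2}\Big)^{-1}\dd\eta(\zeta)\right)_+\right].
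\end{equation*}
Here $\chi$ is a circular element under $h$, and $\eta$ is a wrapped Gaussian law on the unit circle, describing the diffusion along the scalar matrices. This is a case of a general convergence result, Theorem \ref{thm:profile}, which also covers tracial walks with small steps.

Our starting point is to read the decomposition of \cite{FTW} backwards. The atom sits at the root of the denominator in \eqref{eq:ftw}, so the Haar state has a density with respect to the limit process for every $c$, namely the polynomial $1-e^{-c}s+e^{-2c}$. On $U_N^+$, we glue together two operator-valued copies of this reversed density (Proposition \ref{prop:reversed}). The gluing formula is analogous to the classical one for the inverse covariance of a Gaussian Markov field on a tree \cite{Lau}. It yields an upper bound lemma which is valid for singular states. The cutoff then becomes a question about two non-commuting tensor powers, which we settle with the low degree approximate projections used in complexity theory \cite{NS} and for quantum spin chains \cite{AKLV}.

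Finally, we show in Section \ref{sec:free} that reversed densities add up in free products. As a consequence, \eqref{eq:ftw} is the profile of the free powers of a large class of Lévy processes.

\section{Preliminaries}

Inner products are linear in their second variable.

\subsection{Free unitary quantum groups}

\subsubsection{Definition and representation theory}

The following objects are due to Sh. Wang \cite{Wan}. We always take $N\geqslant3$.

\begin{de}
The C*-algebra $C(U_N^+)$ is the universal one generated by elements $(u_{ij})_{1\leqslant i,j\leqslant N}$ such that the matrices $(u_{ij})$ and $(u_{ij}^*)$ are unitary. Its comultiplication is given by $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$.
\end{de}

States are convolved through $\varphi\ast\psi=(\varphi\otimes\psi)\circ\Delta$, and the Haar state $h$ is a trace. For a word $w$ in the letters $+$ and $-$, let $|w|$ be its length, let $\deg(w)$ be the number of $+$ minus the number of $-$, and let $\overline w$ be the word obtained by reversing $w$ and exchanging the two letters. If $Z$ is an operator or a complex number, $Z^w$ is the product obtained by substituting $Z$ for $+$ and $Z^*$ for $-$.

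\begin{thm}[Banica \cite{Ban}]
The irreducible representations $u^w$ of $U_N^+$ are indexed by the words $w$. Their characters are orthonormal for $h$ and satisfy $\chi_\emptyset=1$, $\chi_+=\chi:=\sum_iu_{ii}$, $\chi_w^*=\chi_{\overline w}$ and
\begin{equation*}
\chi_v\chi_w=\sum_{v=v'g,\ w=\overline gw'}\chi_{v'w'}.
\end{equation*}
The element $\chi$ is a standard circular element with respect to $h$.
\end{thm}

The characters thus form a basis of the free $*$-algebra generated by $\chi$. We write $A$ for its closure in $C(U_N^+)$ and $B$ for the image of $A$ in the GNS representation of $h_{|A}$. The pair $(B,h)$ does not depend on $N$, and $\chi$ has norm $2$ in $B$.

Let $P_n$ be the Chebyshev polynomials, given by $P_0=1$, $P_1(s)=s$ and $sP_n=P_{n+1}+P_{n-1}$. They are orthonormal for $\nu$ and bounded by $n+1$ on $[-2,2]$. We will use three consequences of the fusion rules.
\begin{itemize}
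\item If the last letter of $v$ is the first letter of $w$, then $\chi_{vw}=\chi_v\chi_w$.
\item Let $b_n={+}{-}{+}\cdots$ be the alternating word of length $n$, and let $[n]\in\{0,1\}$ be the parity of $n$. Then $\chi_{b_{2n}}=P_{2n}(|\chi^*|)$. In a representation where $\chi$ is invertible, with polar decomposition $|\chi^*|U$, we have $\chi_{b_n}=P_n(|\chi^*|)U^{[n]}$ for all $n$.
\item For $|\zeta|=1$, the semi-circular element $s_\zeta=(\overline\zeta\chi+\zeta\chi^*)/\sqrt2$ satisfies
\begin{equation}\label{eq:szeta}
P_n(s_\zeta)=2^{-n/2}\sum_{|w|=n}\zeta^{-\deg(w)}\chi_w.
\end{equation}
\end{itemize}
In particular, if the maximal alternating blocks of $w$ have lengths $n_1,\dots,n_p$, then $u^w$ has dimension $d_w=\prod_iP_{n_i}(N)$.

\subsubsection{Central random walks and Brownian motions}

The formula $\mathcal E(u^w_{ij})=\delta_{ij}\chi_w/d_w$ defines a conditional expectation from $C(U_N^+)$ onto $A$ (see \cite[Sec 6]{CFK}). It is completely positive because it is obtained from $(\Delta\otimes\mathrm{id})\circ\Delta$ by applying to the outer legs the state $a\otimes b\mapsto h(aS(b))$ of the maximal tensor product, $S$ being the antipode. A state $\varphi$ is \emph{central} if $\varphi=\varphi\circ\mathcal E$. Central states are therefore the same thing as states on $A$, and
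\begin{equation*}
\varphi^{\ast t}(\chi_w)=d_w\big(\varphi(\chi_w)/d_w\big)^t.
\end{equation*}
Given such a state, let $(\pi,K_1,\Omega_1)$ be its GNS representation on $A$. We consider the contraction $T=\pi(\chi)/N$ and set
\begin{equation*}
\sigma=\ln\|T^{-1}\|,\qquad \delta^{(1)}=1-\|T\Omega_1\|^2,\qquad\delta^{(2)}=1-\|T^*\Omega_1\|^2,\qquad\delta=\min(\delta^{(1)},\delta^{(2)}),
\end{equation*}
with $\sigma=\infty$ if $T$ is not invertible.

\begin{de}
A sequence of central states $\varphi_N$ on $U_N^+$ has \emph{bounded steps} if $\sigma_0=\sup_N\sigma_N$ is finite.
\end{de}

For instance, a random matrix $g\in U(N)$ gives the central state $\chi_w\mapsto\E[\chi_w(g)]$. The condition then reads $|\mathrm{Tr}(g)|\geqslant e^{-\sigma_0}N$ almost surely, and $\delta=1-\E|\mathrm{Tr}(g)|^2/N^2$. We will usually omit the index $N$. The letter $C$ denotes constants depending only on $\sigma_0$, and $N$ is assumed large in terms of $\sigma_0$.

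\begin{de}
The \emph{Brownian motion} with parameter $\beta\geqslant0$ is the convolution semigroup of central states given by
\begin{equation*}
\psi_t(\chi_w)=d_w\exp\big(-t(\lambda_w+\beta\deg(w)^2)\big),\qquad\lambda_w=\sum_{i=1}^p\frac{P_{n_i}'(N)}{P_{n_i}(N)}.
\end{equation*}
\end{de}

Up to a change of parameters, these are the processes of \cite{Del24}. Note that $\psi_t$ is the weak-$*$ limit as $n\to\infty$ of $\varphi_{t,n}^{\ast n}$, where $\varphi_{t,n}$ comes from a random unitary matrix with trace $(N-t/n)e^{iG}$ and $G$ is a centered Gaussian variable of variance $2\beta t/n$.

\subsection{The total variation distance}

As in \cite{FTW}, we denote by $\|\cdot\|_{FS}$ the norm of the dual of $C(U_N^+)$, and the total variation distance is $\|\psi-h\|=\frac12\|\psi-h\|_{FS}$. It is non-increasing along a random walk. For central states it can be computed on $A$, thanks to $\mathcal E$.

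Let $e\in A^{**}$ be the central projection supporting the kernel of $A\to B$. For a state $\psi$ on $A$, the functional $\psi^{r}=\psi((1-e)\,\cdot)$ is positive and factors through $B$. Since $h(e)=0$,
\begin{equation}\label{eq:split}
\|\psi-h\|_{FS}=\|\psi^r-h\|_{FS}+1-\psi^r(1),\qquad\text{hence}\qquad\|\psi-h\|\geqslant1-\psi^r(1).
\end{equation}

We close this section with the one-dimensional estimate on which everything rests. For $r\geqslant0$, the probability measure
\begin{equation}\label{eq:mur}
\mu_r=\frac{\dd\nu(s)}{1-rs+r^2}+\mathbf 1_{r>1}\,(1-r^{-2})\,\delta_{r+1/r}
\end{equation}
satisfies $\mu_r(P_n)=r^n$ for all $n$. This is the shifted free Poisson law of \cite{FTW}, and the identity follows from the generating series of the $P_n$, applied to $r$ or to $1/r$. For $x\in[-N,N]^t$, let $m_x$ be the probability measure on $[-N,N]$ such that
\begin{equation*}
m_x(P_n)=P_n(N)\prod_{i=1}^t\frac{P_n(x_i)}{P_n(N)}.
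\end{equation*}
It exists because it is the convolution product of the central states of $O_N^+$ given by the points $x_i$ (see \cite[Sec 3.1]{FTW}). The next proof is the extraction of the atom from \cite{FTW}, with an error which is small relative to the density.

\begin{prop}\label{prop:scalar}
There is $c_0\in(0,1)$, depending only on $\sigma_0$, with the following property. Let $t\geqslant1$, $x\in[e^{-\sigma_0}N,N]^t$ and $y=N\prod_i(x_i/N)$.
\begin{enumerate}
\item We have $m_x([-2,2])\leqslant10/(1+y^2)$.
\item If $y\leqslant c_0N$, then $\nu=g_x\,m_x$ for a function $g_x(s)$ which is Borel in $(x,s)$, vanishes for $|s|>2$ and satisfies
\begin{equation*}
\sup_{|s|\leqslant2}\big|g_x(s)-(1-ys+y^2)\big|\leqslant C\,\frac{(1+y)^3}{N}.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
The roots of $P_n$ are symmetric and lie in $(-2,2)$, so that on $(2,\infty)$ the function $P_n(s)/s^n$ is non-decreasing with values in $(0,1]$. Hence $0\leqslant m_x(P_n)\leqslant y^n$. In particular $m_x$ has mean $y$ and variance at most $1$, and Chebyshev's inequality gives (1). If $y<1/N$, the same bound shows that $m_x$ has density $1+O(1/N)$ with respect to $\nu$, which proves (2) in that case.

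Assume now $y\geqslant1/N$. Write $N=q+q^{-1}$ and $x_i=q_i+q_i^{-1}$ with $q\leqslant q_i\leqslant q_*:=2e^{\sigma_0}/N$. Since $P_n(q+q^{-1})=q^{-n}(1-q^{2n+2})/(1-q^2)$, we have $m_x(P_n)=r^n\alpha_n/\alpha_0$ with
\begin{equation*}
r=q^{-1}\prod_i\frac{q}{q_i},\qquad\alpha_n=(1-q^{2n+2})\prod_i\frac{1-q_i^{2n+2}}{1-q^{2n+2}}.
\end{equation*}
Set $\ell=\sum_i\ln(q_i/q)$. The derivative of $-\ln(q_i)$ with respect to $\ln(x_i)$ is $x_i/\sqrt{x_i^2-4}\leqslant2$, so that $\ell\leqslant2\ln(N/y)$. From $q_i^j-q^j\leqslant jq_*^j\ln(q_i/q)$ and $y/r=(1+q^2)\prod_i\frac{1+q_i^2}{1+q^2}$, we get
\begin{equation*}
0\leqslant1-\alpha_n\leqslant q_*^{2n+2}\big(1+4(n+1)\ell\big),\qquad0\leqslant\ln(y/r)\leqslant q_*^2(1+2\ell).
\end{equation*}
Let $\vartheta=(1+\ln(N/y))/N^2$, and note that $(1+y)\vartheta\leqslant C/N$. We have $\alpha_0=1+O(\vartheta)$ and $r=y(1+O(\vartheta))$. Because $rq_*^2\leqslant C/N$, the series $F=\sum_nr^n(1-\alpha_n)P_n$ converges uniformly on $[-2,2]$, where it is $O(\vartheta)$. Comparing the integrals of the $P_n$ yields
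\begin{equation*}
m_x=\alpha_0^{-1}(\mu_r-F\nu).
\end{equation*}
Set $D(s)=1-rs+r^2$. On $[-2,2]$ we have $|DF|\leqslant C(1+y)/N$, which is at most $1/2$ if $c_0$ is small enough. By \eqref{eq:mur}, the function $g_x=\mathbf 1_{[-2,2]}\,\alpha_0D/(1-DF)$ has the required properties.
\end{proof}

\section{Central random walks on free unitary quantum groups}

Let $\varphi$ be a central state with $\sigma\leqslant\sigma_0$ and let $t\geqslant1$. We will see that the walk at time $t$ is governed by one operator and one vector, namely
\begin{equation*}
\T=N\,T^{\otimes t}\quad\text{acting on}\quad K=K_1^{\otimes t},\qquad\Omega=\Omega_1^{\otimes t}.
\end{equation*}

\subsection{The reversed density}

Composing the iterated comultiplication with $(\pi\circ\mathcal E)^{\otimes t}$ gives a unital completely positive map $\Psi:A\to\mathcal B(K)$ such that
\begin{equation*}
\Psi(\chi_w)=d_w\big(\pi(\chi_w)/d_w\big)^{\otimes t},\qquad\varphi^{\ast t}=\langle\Omega,\Psi(\cdot)\Omega\rangle.
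\end{equation*}
It has a Markov property: if $v$ or $w$ is empty, or if the last letter of $v$ is the first letter of $w$, then
\begin{equation}\label{eq:markov}
\Psi(\chi_v\chi_w)=\Psi(\chi_v)\Psi(\chi_w).
\end{equation}
Let $\Psi=W^*\Pi(\cdot)W$ be a Stinespring dilation, with $\Pi$ a representation of $A$ on a Hilbert space $\K$ and $W:K\to\K$ an isometry. Call $k\in K$ \emph{admissible} if it lies in the spectral subspace of $[0,c_0N]$ for both $|\T|$ and $|\T^*|$. For $k,k'\in K$, set
\begin{equation*}
H_{k,k'}=\langle k,(1+\T\T^*+\T^*\T)k'\rangle-\langle k,\T^*k'\rangle\chi-\langle k,\T k'\rangle\chi^*.
\end{equation*}
The first point below writes the Haar state as a coefficient of the representation attached to the walk. This is what we mean by a reversed density.

\begin{prop}\label{prop:reversed}
There is a linear map $R$ from the admissible vectors to $\K$ such that, for all admissible $k,k'$, all $k''\in K$ and all $a\in A$,
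\begin{enumerate}
\item $\langle Rk,\Pi(a)Wk''\rangle=h(a)\langle k,k''\rangle$,
\item $\|Rk\|^2\leqslant(1+C/N)\|k\|^2+C\|\T k\|^2+C\|\T^*k\|^2$,
\item $\big|\langle Rk,\Pi(a)Rk'\rangle-h(aH_{k,k'})\big|\leqslant\dfrac CN\,h(a^*a)^{1/2}\,\|k\|\,\big(\|(1+|\T|)^3k'\|+\|(1+|\T^*|)^3k'\|\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $T=|T^*|U$ with $U$ unitary and set $\U=U^{\otimes t}$. Let $\x$ be the commuting $t$-tuple formed by the copies of $N|T^*|$ on the legs of $K$. The function $y$ of Proposition \ref{prop:scalar} satisfies $y(\x)=|\T^*|$. Define $J:K\otimes\C[s]\to\K$ by
\begin{equation*}
J(k\otimes P_n)=\Pi(\chi_{b_n})W\U^{-[n]}k.
\end{equation*}
The product $\chi_{b_n}^*\chi_{b_{n'}}$ is a sum of characters of alternating words $v_l$, one for each length $l\in\{|n-n'|,|n-n'|+2,\dots,n+n'\}$, and $\Psi(\chi_{v_l})=\U^{-[n]}m_\x(P_l)\U^{[n']}$. Since $P_nP_{n'}$ is the sum of the same $P_l$,
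\begin{equation*}
\langle J(k\otimes P_n),J(k'\otimes P_{n'})\rangle=\langle k,m_\x(P_nP_{n'})k'\rangle.
\end{equation*}
Decompose $K=\int^\oplus K_x$ according to $\x$. Polynomials being dense in each $L^2(m_x)$, the map $J$ extends to an isometry from $\int^\oplus K_x\otimes L^2(m_x)$ into $\K$. For $k$ admissible, set $R_+k=J(k\otimes g)$, where $k\otimes g$ is the field $x\mapsto k_x\otimes g_x$. Because $g_xm_x=\nu$,
\begin{equation}\label{eq:Rplus}
\langle R_+k,\Pi(\chi_{b_n})Wk''\rangle=\delta_{n,0}\langle k,k''\rangle.
\end{equation}
Exchanging the roles of $\chi$ and $\chi^*$ gives a second map $R_-$, and we set
\begin{equation*}
R=R_++R_--W.
\end{equation*}

To prove (1), take a word $w$ and write $w=b_{n'}w'$ with $n'\geqslant0$ maximal. Then $\chi_w=\chi_{b_{n'}}\chi_{w'}$. If $w'$ is not empty, it starts with $+$ when $n'$ is odd and with $-$ when $n'$ is even. The non-empty words $v_l$ above end with that same letter. Hence \eqref{eq:markov} gives, for all $n$,
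\begin{equation*}
\Psi(\chi_{b_n}^*\chi_w)=\Psi(\chi_{b_n}^*\chi_{b_{n'}})\Psi(\chi_{w'}).
\end{equation*}
This means that $\Pi(\chi_w)Wk''$ and $\Pi(\chi_{b_{n'}})W\Psi(\chi_{w'})k''$ have the same projection on the range of $J$. By \eqref{eq:Rplus}, the number $\langle R_+k,\Pi(\chi_w)Wk''\rangle$ vanishes if $w$ starts with $+$ and equals $\langle k,\Psi(\chi_w)k''\rangle$ otherwise. The symmetric statement holds for $R_-$. For $w\neq\emptyset$, exactly one of the two maps contributes, and its contribution is cancelled by that of $W$. For $w=\emptyset$ we get $\langle k,k''\rangle$. This proves (1).

It follows from (1) that $\langle\Pi(\chi_w)Rk,J(k''\otimes P_n)\rangle=\delta_{w,b_n}\langle\U^{[n]}k,k''\rangle$. Since $|\T^*|=\U|\T|\U^*$, both $k$ and $\U k$ lie in the spectral subspace $\{|\T^*|\leqslant c_0N\}$. Therefore $J^*\Pi(\chi_w)Rk$ equals $\U^{[n]}k\otimes gP_n$ if $w=b_n$, and vanishes if $w$ is not of that form. Consequently,
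\begin{equation}\label{eq:coefficients}
\langle\Pi(\chi_w)Rk,R_+k'\rangle=\begin{cases}\langle\U^{[n]}k,\nu(g_\x P_n)k'\rangle&\text{if }w=b_n,\\0&\text{otherwise.}\end{cases}
\end{equation}
By Proposition \ref{prop:scalar}, $\nu(g_x)\leqslant1+C/N+Cy^2$. Taking $w=\emptyset$ in \eqref{eq:coefficients} and in its analogue for $R_-$, and using $\langle Rk,Wk\rangle=\|k\|^2$, we obtain (2).

If $g_x$ is replaced by $1-ys+y^2$, the right-hand side of \eqref{eq:coefficients} becomes $\langle k,(1+\T\T^*)k'\rangle$ for $n=0$, $-\langle k,\T^*k'\rangle$ for $n=1$ and $0$ for $n\geqslant2$. By Parseval's identity in $L^2(\nu)$ and Proposition \ref{prop:scalar}, the errors made form a sequence whose $\ell^2$-norm is at most $CN^{-1}\|k\|\,\|(1+|\T^*|)^3k'\|$. Adding the contributions of $R_-$ and $-W$, the main terms are the coefficients of $H_{k,k'}$ in the basis $(\chi_w)$. Expanding $a^*$ in this basis and applying the Cauchy--Schwarz inequality gives (3).
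\end{proof}

Here is our substitute for the upper bound lemma of \cite{DS}. It requires no absolute continuity.

\begin{cor}\label{cor:upper}
For any admissible vector $k$,
\begin{equation*}
\|\varphi^{\ast t}-h\|^2\leqslant\|\Omega-k\|^2+C\big(\|\T k\|^2+\|\T^*k\|^2+\|k\|^2/N\big).
\end{equation*}
\end{cor}

\begin{proof}
Set $\lambda=\langle k,\Omega\rangle$. Then $\varphi^{\ast t}(a)-\lambda h(a)=\langle W\Omega-Rk,\Pi(a)W\Omega\rangle$. Evaluating at $1$ bounds $|1-\lambda|$, so that
\begin{equation*}
\|\varphi^{\ast t}-h\|\leqslant\|\varphi^{\ast t}-\lambda h\|_{FS}\leqslant\|W\Omega-Rk\|.
\end{equation*}
The square of the last term is $1-2\,\mathrm{Re}(\lambda)+\|Rk\|^2$, and we conclude by Proposition \ref{prop:reversed} (2).
\end{proof}

There is a converse, which again only involves $\T$.

\begin{lem}\label{lem:converse}
Set $\epsilon=1-\|\varphi^{\ast t}-h\|$. Then $\epsilon\leqslant10\langle\Omega,(1+\T\T^*)^{-1}\Omega\rangle$, and similarly with $\T^*\T$. If $\epsilon>0$, there is $k\in K$ with $\langle\Omega,k\rangle=1$ such that $\|k\|^2$, $\|\T k\|^2$ and $\|\T^*k\|^2$ are at most $10/\epsilon$.
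\end{lem}

\begin{proof}
Extend $\Pi$ to $A^{**}$ and set $M=W^*\Pi(1-e)W$. By \eqref{eq:split}, $p=\langle\Omega,M\Omega\rangle$ is at least $\epsilon$. Since $\chi$ has norm $2$ in $B$, we have $\Pi(1-e)\leqslant\mathbf 1_{[0,2]}(\Pi(|\chi^*|))$. Moreover, $W^*F(\Pi(|\chi^*|))W=m_\x(F)$ for even polynomials $F$, hence for all bounded even Borel functions. Thus
\begin{equation}\label{eq:M}
M\leqslant m_\x([-2,2])\leqslant10(1+\T\T^*)^{-1}.
\end{equation}
This proves the first claim and implies $M(1+\T\T^*)M\leqslant10M$. The same holds with $\T^*\T$, so that $k=M\Omega/p$ is suitable.
\end{proof}

\subsection{The cutoff phenomenon}

If $\delta=0$, say $\|T^*\Omega_1\|=1$, then $\Omega$ is an eigenvector of $\x$ for the point $x=(N,\dots,N)$, where $m_x$ is the Dirac mass at $N$. By \eqref{eq:M}, the distance to the Haar state is then $1$ at all times. In all other cases there is a cutoff. Let $t_N(\epsilon)$ be the first time at which $\|\varphi_N^{\ast t}-h\|\leqslant\epsilon$.

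\begin{thm}\label{thm:cutoff}
Let $(\varphi_N)$ be central states with bounded steps such that $\delta_N>0$. For every $\epsilon\in(0,1/2)$, as $N\to\infty$,
\begin{equation*}
\big(e^{-2\sigma_N}-o(1)\big)\frac{2\ln(N)}{\delta_N}\leqslant t_N(1-\epsilon)\leqslant t_N(\epsilon)\leqslant\frac{2\ln(N)+O(1)}{\delta_N}
\end{equation*}
and
\begin{equation*}
t_N(\epsilon)-t_N(1-\epsilon)=O\left(\frac{1+\sqrt{\sigma_N\ln(N)}}{\delta_N}\right).
\end{equation*}
In particular, the walks exhibit a cutoff. If $\sigma_N\to0$, it occurs at time $2\ln(N)/\delta_N$.
\end{thm}

Lemma \ref{lem:converse} provides a vector which is correlated with $\Omega$, whereas Corollary \ref{cor:upper} needs one which is close to $\Omega$. Spectral truncation does not bridge this gap, since truncating $|\T|$ may destroy the bound on $\T^*$. We use instead an approximation of the projection onto $\Omega$ by a polynomial of degree $O(\sqrt t)$, as in \cite{NS, AKLV}. To control its effect, we rely on the theorem of M. Crouzeix and C. Palencia \cite{CP}: for any bounded operator $X$ and any polynomial $Q$, the norm of $Q(X)$ is at most $1+\sqrt2$ times the supremum of $|Q|$ on the numerical range of $X$.

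\begin{lem}\label{lem:amplify}
Let $t\geqslant2$, $\gamma\in(0,1)$ and $d=\lceil\frac12\sqrt t\ln(2/\gamma)\rceil$. For any $k\in K$ with $\langle\Omega,k\rangle=1$, there is $k'\in K$ such that $\|k'-\Omega\|\leqslant\gamma\|k\|$ and
\begin{equation*}
\|\T k'\|\leqslant3e^{Cd\sqrt{\sigma\delta^{(1)}}}\|\T k\|,\qquad\|\T^*k'\|\leqslant3e^{Cd\sqrt{\sigma\delta^{(2)}}}\|\T^*k\|.
\end{equation*}
\end{lem}

\begin{proof}
Let $\mathsf C_d$ be the Chebyshev polynomial of the first kind and set
\begin{equation*}
Q(s)=\mathsf C_d\Big(\frac{t+1-2s}{t-1}\Big)\Big/\mathsf C_d\Big(\frac{t+1}{t-1}\Big).
\end{equation*}
The denominator is at least $\frac12e^{2d/\sqrt t}$. Hence $Q(0)=1$, $|Q|\leqslant1$ on $[0,t]$ and $|Q|\leqslant\gamma$ on $[1,t]$. Let $p_1$ be the projection onto $\Omega_1$ and let $\mathcal N$ be the sum of the copies of $1-p_1$ on the legs of $K$. Its spectrum lies in $\{0,\dots,t\}$ and its kernel is $\C\Omega$, so that $k'=Q(\mathcal N)k$ satisfies $\|k'-\Omega\|\leqslant\gamma\|k\|$.

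We have $\|\T k'\|\leqslant\|Q(\mathcal N')\|\,\|\T k\|$, where $\mathcal N'$ is the sum of the copies of $1-|T|p_1|T|^{-1}$. Let $L$ be a random variable following the spectral law of $-\ln|T|$ in $\Omega_1$. It takes values in $[0,\sigma]$ and $\E[1-e^{-2L}]=\delta^{(1)}$, so that
\begin{equation}\label{eq:L}
\E[L]\leqslant e^{2\sigma}\delta^{(1)}/2,\qquad\E[L^2]\leqslant\sigma\E[L].
\end{equation}
If $L'$ is an independent copy of $L$, the rank one idempotent $|T|p_1|T|^{-1}$ has squared norm
\begin{equation*}
\E[e^{-2L}]\,\E[e^{2L}]=\E[\cosh(2L-2L')]\leqslant1+C\sigma\delta^{(1)}.
\end{equation*}
Its norm is thus at most $\cosh(\theta)$ with $\theta=C\sqrt{\sigma\delta^{(1)}}$. By the elliptical range theorem, the numerical range of a rank one idempotent is contained in the elliptical disc with foci $0$ and $1$ whose major axis is its norm. The numerical range of $\mathcal N'$ is therefore contained in the elliptical disc with foci $0$ and $t$ and major axis $t\cosh(\theta)$. Bernstein's inequality gives $|Q|\leqslant e^{d\theta}$ there, whence $\|Q(\mathcal N')\|\leqslant3e^{d\theta}$. The same argument applies to $|T^*|$.
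\end{proof}

Once the vector is close to $\Omega$, we can truncate $|T|$ and $|T^*|$ on two disjoint blocks of additional steps.

\begin{lem}\label{lem:finish}
Let $\gamma\in(0,1)$, $\Lambda_1,\Lambda_2\geqslant1$ and $k\in K$ be such that $\|k-\Omega\|\leqslant\gamma$, $\|\T k\|\leqslant\Lambda_1$ and $\|\T^*k\|\leqslant\Lambda_2$. Set $t_i=\lceil2\ln(\Lambda_i/(c_0\gamma^2))/\delta^{(i)}\rceil$. Then
\begin{equation*}
\|\varphi^{\ast(t+t_1+t_2)}-h\|\leqslant C(\gamma+N^{-1/2}).
\end{equation*}
\end{lem}

\begin{proof}
Let $k_1$ be the projection of $\Omega_1^{\otimes t_1}$ on the spectral subspace $\{|T|^{\otimes t_1}\leqslant c_0\gamma/\Lambda_1\}$. Markov's inequality gives
\begin{equation*}
\|k_1-\Omega_1^{\otimes t_1}\|^2\leqslant(1-\delta^{(1)})^{t_1}\big(\Lambda_1/(c_0\gamma)\big)^2\leqslant\gamma^2.
\end{equation*}
Define $k_2$ in the same way with $|T^*|$, $t_2$ and $\Lambda_2$. Since $T$ is a contraction, $k\otimes k_1\otimes k_2$ is admissible at time $t+t_1+t_2$, and its images under the operators $\T$ and $\T^*$ of that time have norm at most $\gamma$. It is at distance at most $3\gamma$ from $\Omega_1^{\otimes(t+t_1+t_2)}$, and Corollary \ref{cor:upper} applies.
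\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Fix $\gamma$, depending only on $\epsilon$ and $\sigma_0$, such that the bound of Lemma \ref{lem:finish} is at most $\epsilon$ for large $N$. At time $t=\lceil2\ln(N)/\delta\rceil$, both $\|\T\Omega\|^2$ and $\|\T^*\Omega\|^2$ are at most $N^2(1-\delta)^t\leqslant1$. Lemma \ref{lem:finish} with $k=\Omega$ gives the upper bound on $t_N(\epsilon)$.

For the lower bound, we may assume by symmetry that $\delta=\delta^{(1)}$. The spectral law of $|\T|$ in $\Omega$ is that of $Y=N\exp(-L_1-\dots-L_t)$, where the $L_i$ are independent copies of $L$. Fix $\epsilon'>0$ and let $t\leqslant(1-\epsilon')2e^{-2\sigma}\ln(N)/\delta$. By \eqref{eq:L}, the sum has mean at most $(1-\epsilon')\ln(N)$ and variance at most $\sigma_0\ln(N)$. Hence $Y\to\infty$ in probability, and the distance tends to $1$ by Lemma \ref{lem:converse}.

Finally, let $t=t_N(1-\epsilon)$. We now know that $t\geqslant2$ and $t\delta=O(\ln(N))$. Apply Lemma \ref{lem:amplify}, with parameter $\gamma\sqrt{\epsilon/10}$, to the vector given by Lemma \ref{lem:converse}. The result satisfies the assumptions of Lemma \ref{lem:finish} with $\ln(\Lambda_i)=O(1+\sqrt{t\sigma\delta^{(i)}})$. Therefore
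\begin{equation*}
t_N(\epsilon)-t\leqslant t_1+t_2=O\left(\frac1\delta+\sqrt{\frac{t\sigma}{\delta}}\right)=O\left(\frac{1+\sqrt{\sigma\ln(N)}}{\delta}\right).\qedhere
\end{equation*}
\end{proof}

\begin{rem}
Some assumption on the steps is needed. If $\varepsilon$ denotes the counit, the walk driven by $(1-p)\varepsilon+ph$ is at distance $(1-p)^t$ from $h$ and has no cutoff. Note also that when $\sigma_N$ does not tend to $0$, Theorem \ref{thm:cutoff} locates the cutoff time only up to a constant factor.
\end{rem}

\subsection{Cutoff profile}

For $z=|z|\zeta\in\C$ and $r=\sqrt2|z|$, set
\begin{equation*}
H_z=1+2|z|^2-\overline z\chi-z\chi^*=1-rs_\zeta+r^2.
\end{equation*}
In $B$, this element is positive with trivial kernel, and \eqref{eq:mur} shows that $H_z^{-1}$ belongs to $L^1(B,h)$ with
\begin{equation}\label{eq:mass}
h(H_z^{-1})=\mu_r([-2,2])=\min(1,r^{-2}).
\end{equation}
The next result says that the limit of the distance can be read from the limits of the Fourier coefficients, whether or not the Fourier series converges.

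\begin{thm}\label{thm:profile}
Let $(\varphi_N)$ be central states with bounded steps and let $t_N$ be integers such that $t_N\sigma_N=o(N^2)$. Assume that there is a bounded complex random variable $Z$ such that $\varphi_N^{\ast t_N}(\chi_w)\to\E[Z^w]$ for every word $w$. Then
\begin{equation*}
\|\varphi_N^{\ast t_N}-h\|\longrightarrow h\big((1-\rho)_+\big),\qquad\text{where }\rho=\E[H_Z^{-1}].
\end{equation*}
\end{thm}

For a state $\psi$ on $A$, set
\begin{equation*}
\kappa(\psi)=\sup\{h(\rho a)-\psi(a):a\in A,\ 0\leqslant a\leqslant1\}.
\end{equation*}
We first prove in Proposition \ref{prop:continuous} that $\kappa(\varphi_N^{\ast t_N})\to0$, which means that the walk asymptotically dominates $h(\rho\,\cdot)$. We then prove in Proposition \ref{prop:singular} that the rest of the mass is singular. The theorem is the conjunction of these two statements.

\subsubsection{The absolutely continuous part}

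We begin by translating the assumption in terms of $\T$.

\begin{lem}\label{lem:moments}
Assume that the steps are bounded, that $t\sigma=o(N^2)$ and that $\ln(N)=O(t)$. For any word $w$, if one of the sequences $\varphi^{\ast t}(\chi_w)$ and $\langle\Omega,\T^w\Omega\rangle$ is bounded, then their difference tends to $0$.
\end{lem}

\begin{proof}
Set $a=\varphi(\chi_w)/d_w$ and $b=\langle\Omega_1,T^w\Omega_1\rangle$. The two sequences are $d_wa^t$ and $N^{|w|}b^t$, and $d_w\sim N^{|w|}$. Since $P_n(s)/s^n$ is a polynomial in $s^{-2}$ with constant term $1$, we have $P_n(s)/P_n(N)=(s/N)^n+O(\sigma/N^2)$ on $[e^{-\sigma}N,N]$. Applying this to each block of $w$ gives $|a-b|=O(\sigma/N^2)$. By assumption, $\min(|a|,|b|)\leqslant\theta$ for a number $\theta$ such that $\theta^t$ is a constant multiple of $N^{-|w|}$. As $\ln(N)=O(t)$, this number is bounded away from $0$. Hence $|a^t-b^t|\leqslant t|a-b|(\theta+|a-b|)^{t-1}=o(\theta^t)$.
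\end{proof}

\begin{prop}\label{prop:continuous}
Under the assumptions of Theorem \ref{thm:profile}, $\kappa(\varphi_N^{\ast t_N})\to0$.
\end{prop}

\begin{proof}
The sequence $\varphi^{\ast t}(\chi_{+-})\geqslant(N^2-1)(e^{-2\sigma_0}/2)^t$ is bounded, so that $\ln(N)=O(t)$. By Lemma \ref{lem:moments}, $\langle\Omega,\T^w\Omega\rangle\to\E[Z^w]$ for all $w$.

Let us first make the vectors $k=\T^w\Omega$ admissible. Split $t=t_1+t_2$ with $t_1,t_2\geqslant t/3$, and let $E$ be the tensor product of the spectral projections $\{|T|^{\otimes t_1}\leqslant c_0\}$ and $\{|T^*|^{\otimes t_2}\leqslant c_0\}$. Its range consists of admissible vectors. Because $k$ is a $t$-th tensor power, we have for every integer $j$
\begin{equation*}
\big\|\big((|T|^j)^{\otimes t_1}\otimes1\big)k\big\|=\|k\|^{1-t_1/t}\big(N^{-j}\||\T|^jk\|\big)^{t_1/t}=O(N^{-j/3}),
\end{equation*}
and similarly for $|T^*|$ on the second block. Thus $\|k-Ek\|$ decays faster than any power of $N$. As $\|\T\|\leqslant N$, replacing $k$ by $Ek$ does not change the limit of any $*$-moment of $\T$.

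Let now $Q$ be a real polynomial. Write $Q(H_z)=\sum_iz^{w_i}c_i$, where the sum is finite and the $c_i$ are polynomials in $\chi$ and $\chi^*$. Set $k_i=E\T^{w_i}\Omega$ and $\xi=\sum_i\Pi(c_i)Rk_i$. For $0\leqslant a\leqslant1$, the positivity of $\langle W\Omega-\xi,\Pi(a)(W\Omega-\xi)\rangle$ gives
\begin{equation*}
\varphi^{\ast t}(a)\geqslant2\,\mathrm{Re}\langle\xi,\Pi(a)W\Omega\rangle-\langle\xi,\Pi(a)\xi\rangle.
\end{equation*}
By points (1) and (3) of Proposition \ref{prop:reversed} and the traciality of $h$, we have uniformly in $a$
\begin{align*}
\langle\xi,\Pi(a)W\Omega\rangle&=\sum_i\langle k_i,\Omega\rangle h(c_i^*a)=\E\big[h(Q(H_Z)a)\big]+o(1),\\
\langle\xi,\Pi(a)\xi\rangle&=\sum_{i,j}h(c_i^*ac_jH_{k_i,k_j})+o(1)=\E\big[h(H_ZQ(H_Z)^2a)\big]+o(1).
\end{align*}
It follows that
\begin{equation*}
\limsup_N\kappa(\varphi^{\ast t})\leqslant\E\Big[h\Big(H_Z^{-1}\big(1-H_ZQ(H_Z)\big)^2\Big)\Big].
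\end{equation*}
Let $\Lambda$ be an almost sure bound for the norm of $H_Z$ in $B$, and choose $Q$ such that $1-sQ(s)=(1-s/\Lambda)^j$. The right-hand side tends to $0$ as $j\to\infty$, by \eqref{eq:mass} and dominated convergence.
\end{proof}

\subsubsection{The singular part}

This step applies to arbitrary central states.

\begin{prop}\label{prop:singular}
Let $\psi_N$ be central states on $U_N^+$ such that $\psi_N(\chi_w)\to\E[Z^w]$ for all $w$ and $\kappa(\psi_N)\to0$. Then $\|\psi_N^r-h(\rho\,\cdot)\|_{FS}\to0$ and $\|\psi_N-h\|\to h((1-\rho)_+)$.
\end{prop}

\begin{proof}
We realize the limit by rank one perturbations, in the spirit of \cite{PS}. Let $p_\emptyset$ be the projection onto $1$ in $L^2(B,h)$, and let $\pi_z$ be the representation of the free $*$-algebra sending $\chi$ to $\chi+zp_\emptyset$. An induction on $|w|$ using the fusion rules shows that
\begin{equation*}
\pi_z(\chi_w)1=\sum_{w=vv'}z^{v'}\chi_v.
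\end{equation*}
Hence $\omega_z:\chi_w\mapsto z^w$ is a vector state of $\pi_z$. For $|z|\leqslant\|Z\|_\infty$, it extends to the universal unital C*-algebra $\mathfrak A$ generated by an element of norm at most $2+\|Z\|_\infty$. By \eqref{eq:szeta}, the law of $s_\zeta$ under $\omega_z$ is $\mu_r$, where $z=|z|\zeta$ and $r=\sqrt2|z|$.

Let $(e_n)$ be an increasing approximate unit of the kernel of $\mathfrak A\to B$. This kernel contains $F(s_\zeta)$ for every continuous function $F$ vanishing on $[-2,2]$. Therefore
\begin{equation*}
\lim_n\omega_z(1-e_n)\leqslant\mu_r([-2,2])=h(H_z^{-1}).
\end{equation*}
Let $\omega$ be a weak-$*$ cluster point of $(\psi_N^r)$ in $B^*$. For every polynomial $a$ we have $\omega(a^*a)\leqslant\E[\omega_Z(a^*a)]$, so that $\omega\leqslant\E[\omega_Z]$ on $\mathfrak A$. Thus $\omega(1)=\omega(1-e_n)\leqslant\E[\omega_Z(1-e_n)]$ for all $n$, and $\omega(1)\leqslant h(\rho)$. We have shown that $\limsup_N\psi_N^r(1)\leqslant h(\rho)$.

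By Kaplansky's density theorem, the inequality defining $\kappa$ extends to $A^{**}$, and in particular to the elements $(1-e)a$. The negative part of $\psi_N^r-h(\rho\,\cdot)$ therefore has norm at most $\kappa(\psi_N)$, and
\begin{equation*}
\|\psi_N^r-h(\rho\,\cdot)\|_{FS}\leqslant\psi_N^r(1)-h(\rho)+2\kappa(\psi_N).
\end{equation*}
This proves the first assertion. By \eqref{eq:split}, the distance converges to $\frac12(h(|1-\rho|)+h(1-\rho))=h((1-\rho)_+)$.
\end{proof}

\subsection{Brownian motions and walks with small steps}

For a probability measure $\eta$ on the unit circle and $c\in\R$, set
\begin{equation*}
\rho_{\eta,c}=\int\big(1-e^{-c}s_\zeta+e^{-2c}\big)^{-1}\dd\eta(\zeta),\qquad f_\eta(c)=h\big((1-\rho_{\eta,c})_+\big).
\end{equation*}
These are the objects of Theorem \ref{thm:profile} for $Z=e^{-c}\zeta/\sqrt2$, with $\zeta$ of law $\eta$. For $\tau\in[0,\infty]$, let $\eta_\tau$ be the measure whose Fourier coefficient of order $j\neq0$ is $e^{-\tau j^2}$.

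\begin{thm}\label{thm:brownian}
Let $(\psi_t)$ be the Brownian motion on $U_N^+$ with parameter $\beta_N$, and assume that $\beta_NN\ln(N)\to\tau\in[0,\infty]$. For every $c\in\R$, setting $t_c=N\ln(\sqrt2N)+cN$,
\begin{equation*}
\|\psi_{t_c}-h\|\longrightarrow f_{\eta_\tau}(c).
\end{equation*}
\end{thm}

\begin{proof}
For fixed $w$ we have $d_w\sim N^{|w|}$ and $\lambda_w=|w|/N+O(N^{-3})$. Hence $\psi_{t_c}(\chi_w)\to\E[Z^w]$, with $Z=e^{-c}\zeta/\sqrt2$ and $\zeta$ of law $\eta_\tau$. The function $\kappa$ is weak-$*$ lower semi-continuous. For each $N$, we can thus choose $n\geqslant t_c$ so large that $\kappa(\psi_{t_c})\leqslant\kappa(\varphi_{t_c,n}^{\ast n})+1/N$, and that these two states differ by at most $1/N$ on each $\chi_w$ with $|w|\leqslant N$. The states $\varphi_{t_c,n}$ have bounded steps and satisfy $n\sigma=O(\ln(N))$. Proposition \ref{prop:continuous} then gives $\kappa(\psi_{t_c})\to0$, and Proposition \ref{prop:singular} concludes the proof.
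\end{proof}

\begin{rem}
For $c\neq0$, Equation \eqref{eq:szeta} gives the $L^2$-expansion
\begin{equation*}
\rho_{\eta,c}=\min(1,e^{2c})\sum_w\Big(\frac{e^{-|c|}}{\sqrt2}\Big)^{|w|}\Big(\int\zeta^{-\deg(w)}\dd\eta(\zeta)\Big)\chi_w.
\end{equation*}
If $\tau=0$, the profile is the function $f$ of \eqref{eq:ftw}, with a delay of $N\ln(\sqrt2)$ with respect to $O_N^+$. If $\tau>0$, the coefficients of $\chi_{++}$ and $\chi_{+-}$ have different moduli, so that the density is not a function of any single $s_\zeta$. For $c\leqslant-\ln(2)$ we have $\rho_{\eta,c}\leqslant1$, and $f_\eta(c)=1-e^{2c}$ for every $\eta$.
\end{rem}

The same profiles appear for walks with small steps. The next statement applies for instance to classical reflections whose angle has a fixed law, not concentrated at $0$.

\begin{cor}
Let $(\varphi_N)$ be central states which are tracial on $A$, and set $\ell_N=-\langle\Omega_1,\ln|T|\Omega_1\rangle$. Assume that $\ell_N>0$, $\sigma_N=O(\ell_N)$ and $\sigma_N\ln(N)\to0$. Let $c\in\R$ and $t=\lceil(\ln(\sqrt2N)+c)/\ell_N\rceil$. If the spectral law of $U^{\otimes t}$ in $\Omega$ converges to $\eta$, where $T=U|T|$, then $\|\varphi_N^{\ast t}-h\|\to f_\eta(c)$.
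\end{cor}

\begin{proof}
Write $\varphi$ for the vector state of $\Omega_1$ and $T=e^{-\ell}U(1+X+O(\sigma^2))$, where $X=\ln|T|+\ell$ is centered and has norm at most $\sigma$. Fix $w$ and set $j=\deg(w)$, $a=\varphi(U^j)$ and $v=1-|a|^2$. By traciality and the Cauchy--Schwarz inequality,
\begin{equation*}
b:=e^{|w|\ell}\varphi(T^w)=a+|w|\varphi\big((U^j-a)X\big)+O(\sigma^2)=a+O(\sigma\sqrt v+\sigma^2).
\end{equation*}
Both $|a|$ and $|b|$ are at most $\exp(-v/4+O(\sigma^2))$, and $t\sigma^2\to0$. Hence
\begin{equation*}
|b^t-a^t|=O\big(t(\sigma\sqrt v+\sigma^2)e^{-tv/4}\big)=O(\sigma\sqrt t)\longrightarrow0.
\end{equation*}
Since $Ne^{-\ell t}\to e^{-c}/\sqrt2$, we get $\langle\Omega,\T^w\Omega\rangle\to(e^{-c}/\sqrt2)^{|w|}\int\zeta^j\dd\eta(\zeta)$. As $t\sigma=O(\ln(N))$ and $\ln(N)=O(t)$, Lemma \ref{lem:moments} and Theorem \ref{thm:profile} apply.
\end{proof}

We do not determine the profile when $\T$ converges to an operator which is not normal.

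\section{Free products}\label{sec:free}

Classical product chains have a cutoff under mild assumptions \cite{BLY}. Reversed densities give a short treatment of their free counterpart, which also explains why the function \eqref{eq:ftw} keeps appearing.

\subsection{An exact formula}

For $1\leqslant i\leqslant n$, let $A_i$ be a unital C*-algebra with a tracial state $h_i$, and let $\varphi_i=h_i(\rho_i\,\cdot)$ be a state with $\rho_i\in A_i$ positive and invertible. Call a product $a_1\cdots a_p$ \emph{reduced} if $a_j\in\ker(h_{i_j})$ and consecutive indices $i_j$ are distinct. On the full free product of the $A_i$, let $h$ be the free product of the $h_i$, and let $\varphi$ be the unital functional given on reduced products by
\begin{equation*}
\varphi(a_1\cdots a_p)=\varphi_{i_1}(a_1)\cdots\varphi_{i_p}(a_p).
\end{equation*}
This is a state \cite{Boc, BLS}, called the conditionally free product of the $\varphi_i$. The construction goes back to the free Riesz products of M. Bo\.zejko \cite{Boz}.

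\begin{prop}\label{prop:free}
Set $H=1+\sum_i(\rho_i^{-1}-1)$ and $F(s)=\mathbf 1_{s>1}(1-1/s)$. Then $h=\varphi(H\,\cdot)$ and $\|\varphi-h\|=h(F(H))$.
\end{prop}

\begin{proof}
If $b\in A_i$ and $a$ is either $1$ or a reduced product not starting in $A_i$, then $\varphi(ba)=\varphi_i(b)\varphi(a)$. Since $\varphi_i(\rho_i^{-1}-1)=0$, we get $\varphi(H)=1$ and, for a reduced product,
\begin{equation*}
\varphi(Ha_1\cdots a_p)=\varphi(\rho_{i_1}^{-1}a_1\cdots a_p)=h_{i_1}(a_1)\varphi(a_2\cdots a_p)=0.
\end{equation*}
Thus $h=\varphi(H\,\cdot)$, and $h=\varphi(\cdot\,H)$ by taking adjoints. Functions of $H$ are therefore in the centralizer of $\varphi$, and $h-\varphi$ is the difference of the positive functionals $\varphi((H-1)_\pm\,\cdot)$, which have orthogonal supports and equal masses. Hence $\|\varphi-h\|=\varphi((H-1)_+)=\varphi(HF(H))=h(F(H))$.
\end{proof}

\subsection{Free powers of a Lévy process}

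Let $(\psi_t)$ be a convolution semigroup of states on a compact quantum group of Kac type, and let $\psi_t^{(n)}$ be the conditionally free product of $n$ copies of $\psi_t$. The irreducible representations of a free product are the alternating tensor products of non-trivial irreducible representations of the factors \cite{Wan}, so that $(\psi_t^{(n)})$ is again a convolution semigroup.

\begin{thm}
Assume that for large $t$ the state $\psi_t$ has a density $\rho_t$ in the C*-algebra of the quantum group, and that $e^{\lambda t}(\rho_t-1)$ converges in norm, for some $\lambda>0$, to an element $g$ with $\|g\|_2\neq0$. For $c\in\R$, set $t_c=(\ln(\sqrt n\|g\|_2)+c)/\lambda$. Then $\|\psi_{t_c}^{(n)}-h\|\to f(c)$ as $n\to\infty$, where $f$ is given by \eqref{eq:ftw}.
\end{thm}

\begin{proof}
We may take $\rho_t$ self-adjoint. Then $X=\rho_{t_c}-1$ is centered, has norm $O(n^{-1/2})$ and satisfies $nh(X^2)\to e^{-2c}$. Hence $\rho_{t_c}^{-1}-1=-X+X^2+O(n^{-3/2})$ has mean and variance equivalent to $e^{-2c}/n$, and its higher free cumulants are $o(1/n)$. Under $h$, the element $H-1$ is the sum of $n$ free copies of it. Thus $H$ converges in distribution to $1-e^{-c}s+e^{-2c}$, with $s$ of law $\nu$. Since $F$ is bounded and continuous, the result follows from Proposition \ref{prop:free}.
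\end{proof}

The assumption holds for any irreducible symmetric continuous time walk on a non-trivial finite group, and for Brownian motion on any non-trivial compact connected Lie group. For the Poisson kernel on the circle, $(\psi_t^{(n)})$ is the semigroup on the dual of the free group considered in \cite{Bia}.

\end{document}
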